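\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\defining}[1]{\textbf{#1}}

\title[Ranks of reflection arrangements over non-closed fields]{Ranks of defining equations of reflection arrangements over real, $p$-adic, and finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N07; Secondary: 20F55, 13A50, 15A69, 11E76}
\keywords{Waring rank, real rank, tensor rank, reflection group, skew invariant}

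\begin{document}

\begin{abstract}
We determine the Waring rank and the tensor rank of the fundamental skew invariant of a finite reflection group over the real numbers and, for large $p$, over $p$-adic fields and finite fields of characteristic $p$. The group may be any reflection group defined over the field. The two ranks are equal in all these cases.
\end{abstract}

\maketitle

Let $f$ be a form of degree $N$ over a field $K$ of characteristic zero or greater than $N$. Its \defining{Waring rank} $r_K(f)$ is the least number of terms in an expression $f=\sum c_s\ell_s^N$, where the scalars $c_s$ and the linear forms $\ell_s$ are defined over $K$. Its \defining{tensor rank} $R_K(f)$ is the least number of decomposable tensors over $K$, symmetric or not, that add up to the symmetric tensor of $f$. Thus $R_K(f)\le r_K(f)$. Comon conjectured that equality always holds, but this is false \cite{Lov}. Both ranks depend on the field. For example,
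\[
 (x-y)(y-z)(z-x)=\tfrac13\big((x-y)^3+(y-z)^3+(z-x)^3\big)
\]
has rank $3$ over $\R$, but rank $2$ over a field containing a primitive cube root of unity.

Few ranks are known over fields that are not algebraically closed. Reznick \cite{Rez} studied how the rank of a binary form varies with the field. The complex Waring ranks of monomials were found by Carlini, Catalisano, and Geramita \cite{CCG}, while their real ranks are known only in special cases, such as when some exponent is $1$ \cite{CKOV}.

The cubic above and all monomials are defining equations $f_W$ of the reflection multi-arrangements of finite reflection groups $W$. Teitler and Woo \cite{TW} proved that $r_\C(f_W)=|W|/d_n$ if the highest degree $d_n$ of $W$ is a regular number. In this paper we allow any $W$, we let the field vary, and we treat tensor rank along with Waring rank. For the Vandermonde determinant $V_n=\prod_{i<j}(x_i-x_j)$, $n\ge3$, the outcome is
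\[
 R_K(V_n)=r_K(V_n)=
 \begin{cases}
 n!/n & \text{if $K=\Q_p$ or $\F_p$, with $p$ large and $p\equiv1 \pmod n$},\\
 n!/(n-1) & \text{if $K=\Q_p$ or $\F_p$, with $p$ large and $p\not\equiv1 \pmod n$},\\
 n!/2 & \text{if $K=\Q$ or $\R$}.
 \end{cases}
\]

Here is the idea in the middle case. The apolar ideal of $V_n$ is generated by the elementary symmetric polynomials $e_1,\dots,e_n$. When $K$ has no primitive $n$-th root of unity, $e_1,\dots,e_{n-1}$ have no nontrivial common zero over $K$, and this forces at least $n!/(n-1)$ terms. A symmetrized power no longer gives a matching decomposition in general. We use instead the points cut out on the curve $e_1=\dots=e_{n-2}=0$ by $e_n=he_{n-1}$, where $h$ is a linear form. As $h$ varies, the monodromy of these points is the full symmetric group, so for large $p$ some $h$ makes all of them rational.

To state the general result, write $\zeta_d$ for a primitive $d$-th root of unity. Let $W$ be an irreducible reflection group over $K$, with degrees $d_1\le\dots\le d_n$ and greatest regular number $D$. For each degree $d$ put $z(d)=\gcd\{d_i : d_i\ge d\}$, and define
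\[
 \rho_K(W)=\text{the largest degree $d\le D$ such that $\zeta_{z(d)}\in K$}.
\]
For reducible $W$, let $\rho_K(W)$ be the least of these numbers over the irreducible factors.

\begin{thm}\label{thm:main}
Let $W\ne1$ be a finite reflection group over a field $K$ of characteristic zero. Then
\[
 r_K(f_W)\ \ge\ R_K(f_W)\ \ge\ |W|/\rho_K(W).
\]
Both inequalities are equalities in the following cases.
\begin{enumerate}
\item Every geometrically integral $K$-variety has a $K$-point, as for $K=\C$.
\item $W\subset\GL_n(k)$ for a number field $k$, and $K\supset k$ is a finite extension of $\Q_p$, where $p$ exceeds a bound depending only on $k$ and $W$.
\end{enumerate}
In case \textup{(2)}, the reduction of $f_W$ also has Waring rank and tensor rank $|W|/\rho_K(W)$ over the residue field of $K$.
\end{thm}

The theorem of Teitler and Woo is the case of Waring rank with $K=\C$ and $d_n$ regular. Over the real numbers the rank is usually much larger.

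\begin{thm}\label{thm:real}
Let $W\neq1$ be a finite reflection group over a field $K$ of characteristic zero. Suppose that $W$ preserves an anisotropic quadratic form, as it always does when $K$ is formally real. Then $r_K(f_W)=R_K(f_W)=|W|/2$.
\end{thm}

We also describe all the minimal decompositions.

\begin{thm}\label{thm:all}
Let $W$ act essentially on $K^n$, where $n\ge3$ and $K$ has characteristic zero, and let $g_1,\dots,g_n$ be basic invariants. Suppose either that $\delta=\rho_K(W)$ and $R_K(f_W)=|W|/\delta$, or that $\delta=2$ and Theorem~\ref{thm:real} applies. Then every minimal tensor decomposition of $f_W$ over $K$ is a Waring decomposition. The sets of points $[\ell_s]$ that occur are exactly the complete intersections
\[
 g_j=h_jg_m \quad (j\ne m),\qquad\text{where } \deg g_m=\delta,\quad \deg h_j=d_j-\delta,
\]
that consist of $|W|/\delta$ distinct $K$-points.
\end{thm}

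Our lower bound descends from that of Ranestad and Schreyer \cite{RS}. Han, Ju, Kim, Kim, and Sim \cite{HJKKS} adapted that bound to tensors by working with consecutive blocks of factors, and found the tensor ranks of permanent tensors and elementary symmetric polynomials. We use the same device, and add an argument that permits base points. For complex Waring rank, base points are treated by colon ideals in \cite{CCG,CCCGW}. With that method Bhat, Carlini, Masuti, and Sebastian \cite{BCMS} computed the complex Waring ranks of many forms whose apolar ideal is a complete intersection, and their results overlap the case $K=\C$ of Theorem~\ref{thm:main}. Descriptions of complex Waring decompositions like the one in Theorem~\ref{thm:all} were given for monomials by Buczy\'nska, Buczy\'nski, and Teitler \cite{BBT}, and for a wider class by Bhat and Sebastian \cite{BS}.

The restriction on $p$ in Theorem~\ref{thm:main} cannot be dropped, and Theorem~\ref{thm:real} is false for real border rank; see Section~\ref{sec:limits}. We do not make the bound on $p$ explicit, and in general we do not determine the ranks for small $p$ or over totally imaginary number fields.

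Section~\ref{sec:background} collects background, Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:examples} gives examples. Theorem~\ref{thm:main} uses the Shephard--Todd classification, while Theorem~\ref{thm:real} does not.

\section{Background}\label{sec:background}

Fields have characteristic zero unless we say otherwise. Facts quoted over $\C$ hold over any algebraically closed field of characteristic zero by the Lefschetz principle. An extension $L/K$ is \defining{regular} if $K$ is algebraically closed in $L$. The finitely generated regular extensions are the function fields of geometrically integral $K$-varieties.

\subsection{Apolarity}

Let $V$ be a $K$-vector space of dimension $n$, and put $S=\Sym(V)$ and $T=\Sym(V^*)$. Elements of $T$ are polynomial functions on $V$, and they act on $S$ by differentiation. For $0\ne f\in S_N$, the \defining{apolar ideal} $f^\perp\subset T$ is the annihilator of $f$, and we write $A=T/f^\perp$. The symmetric tensor $\hat f\in V^{\otimes N}$ is given by $\hat f(\xi_1,\dots,\xi_N)=(\xi_1\cdots\xi_N) f/N!$.

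The Apolarity Lemma \cite[Lemma 1.15]{IK} says that, for a finite set $X$ of $K$-points of $\PP V$, the form $f$ is a $K$-linear combination of the $v^N$ with $[v]\in X$ if and only if $I_X\subset f^\perp$.

\subsection{Reflection groups and their invariants}\label{sec:groups}

Our reference is \cite{LT}. Let $W\subset\GL(V)$ be a nontrivial finite group generated by pseudo-reflections. Its \defining{fundamental skew invariant} $f_W\in S$ is the product, over all reflections $t\in W$, of a vector spanning the image of $t-1$. We write $N=\deg f_W$. Projecting away from the fixed space of $W$ changes neither rank, so we assume that $W$ acts essentially. Then $W$ is a product of absolutely irreducible reflection groups acting on summands of $V$, and $f_W$ is the product of their skew invariants. The representation $V$ is defined over the number field $k_0\subset K$ generated by the traces of the elements of $W$.

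The ring $T^W$ is a polynomial ring on \defining{basic invariants} $g_1,\dots,g_n$ of degrees $d_1\le\dots\le d_n$, and $\prod d_i=|W|$. By Steinberg's theorem \cite{Ste}, \cite[Lemma 9.36]{LT},
\[
 J:=f_W^\perp=(g_1,\dots,g_n),\qquad\text{so that}\qquad \dim A=|W|.
\]

The map $\pi=(g_1,\dots,g_n)$ is finite and flat, and its geometric fibers are the orbits of $W$. A vector is \defining{regular} if it lies on no reflecting hyperplane. The group acts freely on the regular vectors, and $\pi$ is \'etale there. They form the complement of the zero set of the \defining{discriminant} $\Delta=\prod_H\alpha_H^{k_H}\in T^W$, where $\alpha_H$ defines the reflecting hyperplane $H$ and $k_H$ is the order of its pointwise stabilizer.

Let $Y$ be the variety of regular vectors at which some chosen basic invariants vanish. It is a principal $W$-bundle over an open subset of an affine space. So $Y$ is smooth, and its geometric components are disjoint and are permuted transitively by $W$. This has the following consequence, for any field over which $W$ and the chosen invariants are defined.
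\begin{equation}\label{eq:comp}
\parbox{0.85\textwidth}{If $Y$ contains a geometrically irreducible subvariety defined over the field, for instance a rational point, then all components of $Y$ are defined over it.}
\end{equation}

\subsection{Regular numbers}\label{sec:regular}

A number $d$ is \defining{regular} if some $w\in W$ has a regular eigenvector $v$ over $\overline K$ with eigenvalue $\zeta_d$ \cite{Spr}. All invariants of degree not divisible by $d$ vanish at $v$. If $\zeta_d\in K$, then $v$ can be chosen in $V$. Teitler and Woo \cite[Section 2]{TW} show that $\sum_{\sigma\in W}\det(\sigma)(\sigma v)^N$ is a nonzero multiple of $f_W$. Collecting proportional terms gives
\begin{equation}\label{eq:TW}
 r_K(f_W)\le |W|/d\qquad\text{if $d$ is regular and $\zeta_d\in K$}.
\end{equation}

By the Lehrer--Springer criterion \cite[Chapter 11]{LT}, $d$ is regular exactly when it divides equally many degrees and codegrees; these are tabulated in \cite[Appendix D]{LT}. For irreducible $W$ one has $D=d_n$, with the following exceptions \cite[Section 1.3]{TW}.
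\begin{itemize}
\item $W=G(m,t,n)$ with $1<t<m$, $n\ge2$, and $(t,n)\ne(2,2)$. The degrees are $m,2m,\dots,(n-1)m$ and $D=nm/t$, and $(x_1\cdots x_n)^{m/t}$ is a basic invariant.
\item $W=G_{15}$. The degrees are $D=12$ and $24$, and the invariant of degree $12$ is the square of a sextic.
\end{itemize}

For irreducible $W$ the scalar $\zeta_{z(d_1)}$ generates the center, so it lies in $K$. Hence $\rho_K(W)$ is well defined and is at least $2$. For the two kinds of exceptions $z(D)=z(d_1)$, so $\rho_K(W)=D$ for every $K$, and there is a basic invariant of degree $D$ of the form $q^c$ with $c\ge2$.

\section{Proofs of the Main Theorems}\label{sec:proof}

\subsection{The lower bound}

Let $0\ne f\in S_N$ and $\delta\ge2$. Let $B$ be the set of nonzero vectors in $V$ at which all elements of $(f^\perp)_\delta$ vanish; only $K$-rational vectors are counted. The elements of $f^\perp$ of lower degree vanish on $B$ as well. Let $\fa\subset A$ be the ideal generated by the classes of all forms of degree at most $\delta$ that vanish on $B$. If $B$ is empty, then $\fa=A$.

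\begin{prop}\label{prop:lower}
If $\Ann_A(\fa)\subset\fa$, then $R_K(f)\ge(\dim A)/\delta$.
\end{prop}

\begin{proof}
Let $\hat f=\sum_{s=1}^r v_{s,1}\otimes\dots\otimes v_{s,N}$ with all $v_{s,j}\ne0$. For $\tau\in(V^*)^{\otimes e}$, let $\bar\tau\in A_e$ be its image under multiplication. For $0\le i\le N-e$ define $\tau[i]\in K^r$ by
\[
 \tau[i]_s=\tau(v_{s,i+1}\otimes\dots\otimes v_{s,i+e}).
\]
Put $P_j=\{\tau[0]:\tau\in(V^*)^{\otimes j}\}$. Contracting the first $j$ factors of $\hat f$ with $\tau$ gives the tensor of $\bar\tau f$, up to a nonzero constant. So $\tau[0]=0$ implies $\bar\tau=0$, and $\tau[0]\mapsto\bar\tau$ is a well defined surjection $\phi\colon P_j\to A_j$. Call its kernel $Q_j$. We multiply vectors in $K^r$ coordinatewise. For $u\in P_i$ and $\tau\in(V^*)^{\otimes e}$ we then have $u\,\tau[i]\in P_{i+e}$ and $\phi(u\,\tau[i])=\phi(u)\bar\tau$. We claim that
\begin{equation}\label{eq:step}
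 \dim Q_{i+\delta}\ge\dim P_i\qquad(0\le i\le N-\delta).
\end{equation}

Fix $i$ and put $j=i+\delta$. Let $Z$ be the set of indices $s$ such that $\tau[i]_s=0$ for all $\tau\in(V^*)^{\otimes\delta}$ with $\bar\tau=0$. For $s\in Z$, the tensor $v_{s,i+1}\otimes\dots\otimes v_{s,j}$ is killed by the kernel of $(V^*)^{\otimes\delta}\to T_\delta$, so it is symmetric. Its factors are therefore proportional, and they lie in $B$. Consequently, if $q\in T_e$ vanishes on $B$, with $e\le\delta$, and $\tilde q\in(V^*)^{\otimes e}$ lifts $q$, then both $\tilde q[i]$ and $\tilde q[j-e]$ vanish on $Z$.

Let $H\subset P_i$ be the subspace of vectors supported in $Z$. We estimate the kernel and the image of the restriction map $Q_j\to K^Z$. Since $K$ is infinite, there is $\gamma\in(V^*)^{\otimes\delta}$ with $\bar\gamma=0$ such that $\gamma[i]$ vanishes exactly on $Z$. The kernel contains $P_i\,\gamma[i]$, which has dimension $\dim P_i-\dim H$.

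For the image, choose $\eta\in(V^*)^{\otimes\delta}$ such that $\eta[i]$ has no zero coordinate, and let $u\in H$. For every $q$ as above we have $u\,\tilde q[i]=0$. Hence $\phi(u)\in\Ann_A(\fa)\subset\fa$, and we can write
\[
 \phi(u\,\eta[i])=\sum_l\phi(u_l)\,q_l,
\]
where $q_l$ vanishes on $B$ and has degree $e_l\le\delta$, and $u_l\in P_{j-e_l}$. The vector $u\,\eta[i]-\sum_l u_l\,\tilde q_l[j-e_l]$ lies in $Q_j$ and agrees with $u\,\eta[i]$ on $Z$. So the image has dimension at least $\dim H$. This proves \eqref{eq:step}.

With $P_j=0$ for $j<0$, we now have
\begin{equation}\label{eq:rec}
 \dim P_j\ge\dim A_j+\dim P_{j-\delta}\qquad(0\le j\le N).
\end{equation}
As $\dim P_j\le r$, it follows that $r\ge\sum_{j\equiv c}\dim A_j$ for each residue class $c$ modulo $\delta$. Summing over $c$ gives $\delta r\ge\dim A$.
\end{proof}

\begin{lem}\label{lem:hyp}
The hypothesis of Proposition~\ref{prop:lower} holds for $f=f_W$ and $\delta=\rho_K(W)$.
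\end{lem}

\begin{proof}
Write $W=W_1\times W_2$ and $V=V_1\oplus V_2$, where $W_1$ is irreducible with $\rho_K(W_1)=\delta$ and $V_2$ may be zero. Correspondingly $A=A'\otimes A''$.

Suppose first that the highest degree of $W_1$ is not regular. Then some basic invariant of degree $\delta$ is a power $q^c$ with $c\ge2$, and so $q\in\fa$. Since $q$ is a nonzerodivisor modulo the other basic invariants, $\Ann_A(\fa)\subset\Ann_A(q)=q^{c-1}A\subset\fa$.

Now suppose that the highest degree of $W_1$ is regular. We claim that $B\subset V_2$. Let $(v_1,v_2)\in B$, so that the basic invariants of $W_1$ of degree at most $\delta$ vanish at $v_1$. If $\delta$ is the highest degree of $W_1$, then $v_1=0$. Otherwise let $d$ be the next larger degree and put $\zeta=\zeta_{z(d)}$. By the definition of $\rho_K$ we have $\zeta\notin K$. All basic invariants of $W_1$ take the same values at $\zeta v_1$ as at $v_1$. So $\zeta v_1$ lies in the orbit of $v_1$ and is $K$-rational, which forces $v_1=0$. This proves the claim. It follows that $V_1^*\subset\fa$. The annihilator of $V_1^*$ is $\operatorname{soc}(A')\otimes A''$, and this lies in $V_1^*A$ because the socle of $A'$ has positive degree.
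\end{proof}

Proposition~\ref{prop:lower} and Lemma~\ref{lem:hyp} give the inequalities in Theorem~\ref{thm:main}. We can also settle the real case now.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Over a formally real field, averaging $\sum x_i^2$ over $W$ gives an anisotropic invariant form. In general such a form lies in $J_2$, so for $\delta=2$ the set $B$ is empty. Proposition~\ref{prop:lower} gives $R_K(f_W)\ge|W|/2$.

The form is nondegenerate, and a finite subgroup of $O_n(\C)$ is conjugate into $O_n(\R)$. So after extension of scalars $W$ is a finite Coxeter group in its usual representation. If $w_0$ is the longest element and $u$ lies in the open fundamental chamber, then $u-w_0u$ also lies in that chamber and is negated by $w_0$. Thus $2$ is regular, and \eqref{eq:TW} gives $r_K(f_W)\le|W|/2$.
\end{proof}

\subsection{Fields of definition}

Let $Y(\delta)$ be the variety of regular vectors at which all basic invariants of degree less than $\delta$ vanish. For the upper bound we need its components to be defined over $K$.

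\begin{lem}\label{lem:components}
Let $W$ be irreducible, and let $\delta\le D$ be a degree with $\zeta_{z(\delta)}\in K$. Then $Y(\delta)$ is nonempty and its geometric components are defined over $K$.
\end{lem}

\begin{proof}
The variety $Y(\delta)$ contains a regular eigenvector with eigenvalue $\zeta_D$. Realize $W$ over its trace field $k_0$, embedded in $\C$, and let $k_\delta$ be the smallest extension of $k_0$ over which the components are defined. We must show that $k_\delta\subset k_0(\zeta_{z(\delta)})$. By \eqref{eq:comp}, we have $k_{\delta'}\subset k_\delta$ for $\delta'\le\delta$, and
\begin{equation}\label{eq:cyc}
 k_\delta\subset k_0(\zeta_d)\qquad\text{for every regular number $d\ge\delta$}.
\end{equation}
This settles $\delta=d_n$. The case $\delta=d_1$ is clear, because $Y(d_1)$ is open in $V$. So we may assume that $d_1<\delta<d_n$, and in particular that $n\ge3$.

\smallskip\noindent\emph{The infinite families.}
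For $l\ge2$, let $U(m,l)\subset\C^l$ be the common zero set of the power sums $\sum_i x_i^{am}$, $1\le a\le l-2$. At a nonzero point of $U(m,l)$ the $x_i^m$ take more than $l-2$ distinct nonzero values, since otherwise their multiplicities would solve a nonsingular homogeneous Vandermonde system. Hence the Jacobian matrix of the power sums has full rank there. So $U(m,l)$ is the cone over a smooth complete intersection curve. Such a curve is connected, so $U(m,l)$ is irreducible. It is defined over $\Q$, and it contains points with $x_i^m=\zeta_l^i$ for all $i$.

For $W=S_{n+1}$, the variety $Y(\delta)$ contains a dense open subset of $U(1,n+1)$. Now let $W=G(m,t,n)$ with $m\ge2$. Here $k_0=\Q(\zeta_m)$, and basic invariants are $(x_1\cdots x_n)^{m/t}$ and the power sums of degrees $m,2m,\dots,(n-1)m$. If $\delta\le nm/t$, then also $\delta\le(n-1)m$ because $\delta<d_n$, and $Y(\delta)$ contains a dense open subset of $U(m,n)$. If $\delta>nm/t$, then $\delta\le D$ forces $t=m$, and $\delta\le(n-2)m$. In this case $Y(\delta)$ contains a dense open subset of $U(m,n-1)\times\{0\}$. In each case \eqref{eq:comp} gives $k_\delta=k_0$.

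\smallskip\noindent\emph{The groups in Table~\ref{tab:regular}.}
The degrees in bold are regular. For each bold $\delta$, the intersection of the fields $k_0(\zeta_d)$ over the degrees $d\ge\delta$ is $k_0(\zeta_{z(\delta)})$, so \eqref{eq:cyc} suffices. For the smallest bold $\delta$ this intersection is $k_0$, which settles all smaller $\delta$ too.

\begin{table}[htbp]
\centering
$\begin{array}{lll@{\qquad}lll}
\toprule
W & k_0 & \text{degrees} & W & k_0 & \text{degrees}\\
\midrule
H_3 & \Q(\sqrt5) & 2,\mathbf{6},\mathbf{10} & G_{31} & \Q(\zeta_4) & 8,12,\mathbf{20},\mathbf{24}\\
G_{24} & \Q(\sqrt{-7}) & 4,\mathbf{6},\mathbf{14} & G_{32} & \Q(\zeta_3) & 12,18,\mathbf{24},\mathbf{30}\\
G_{25} & \Q(\zeta_3) & 6,\mathbf{9},\mathbf{12} & E_6 & \Q & 2,5,6,\mathbf{8},\mathbf{9},\mathbf{12}\\
F_4 & \Q & 2,\mathbf{6},\mathbf{8},\mathbf{12} & E_7 & \Q & 2,6,8,10,12,\mathbf{14},\mathbf{18}\\
H_4 & \Q(\sqrt5) & 2,\mathbf{12},\mathbf{20},\mathbf{30} & E_8 & \Q & 2,8,12,14,18,\mathbf{20},\mathbf{24},\mathbf{30}\\
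\bottomrule
\end{array}$
\medskip
\caption{Exceptional groups handled by regular numbers.}
\label{tab:regular}
\end{table}

\smallskip\noindent\emph{The groups $G_{26}$, $G_{27}$, $G_{29}$, and $G_{34}$.}
Let $\Lambda$ be the plane $g_1=\dots=g_{n-2}=0$ in the target of $\pi$, with coordinates $a=g_{n-1}$ and $b=g_n$. It suffices to show that $\pi^{-1}(\Lambda)$ is irreducible, for then $k_\delta=k_0$ for all $\delta\le d_{n-1}$. For the four groups, $(n,d_{n-1},d_n,\deg\Delta)$ equals
\[
 (3,12,18,54),\quad(3,12,30,90),\quad(4,12,20,80),\quad(6,30,42,252).
\]
Comparing degrees shows that
\[
 \Delta|_\Lambda=b\,(\lambda b^{n-1}+\mu a^s),\qquad s=3,5,5,7\text{ respectively}.
\]
Here $\lambda\ne0$, because $d_n$ is regular. Suppose that $\mu=0$. A component $C$ of $Y(d_{n-1})$ is then a connected finite \'etale cover of $\C\times\C^*$, so its coordinate ring is $\C[a,u^{\pm1}]$, where $u$ is a root of $b$. Scaling preserves $C$ and makes $u$ homogeneous of positive degree. Linear forms on $V$ are integral over $\C[a,b]$ on $C$, so they restrict to elements of degree $1$ in $\C[a,u]$. These are all proportional, since $\deg a>1$. This contradicts $\dim C=2$. Hence $\mu\ne0$, and $\Delta|_\Lambda$ has nonzero differential at each of its zeros other than the origin.

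Let $v\in\pi^{-1}(\Lambda)$ be nonzero and not regular. Its stabilizer $W_v$ is a reflection group \cite{Ste}. The map $V/W_v\to V/W$ is \'etale at the image of $v$, and there $\Delta$ is a unit times the discriminant of $W_v$. If $W_v$ had rank at least $2$, the degree of its discriminant would be at least the sum of the degrees of its essential part, and so larger than each of them. The differential of $\Delta$ would then vanish at $\pi(v)$. So $W_v$ has rank $1$, and in local coordinates $\pi$ is $(y_1^{k_H},y_2,\dots,y_n)$. The image of $d\pi_v$ is thus the tangent space to $\Delta=0$, which is transverse to $\Lambda$. It follows that $\pi^{-1}(\Lambda)$ is smooth at $v$. Therefore it is the cone over a smooth complete intersection curve, and it is irreducible.

\smallskip\noindent\emph{The group $G_{33}$.}
The degrees are $4,6,10,12,18$, and $k_0=\Q(\zeta_6)$. It suffices to show that $k_{12}=k_0$. Let $E$ be the $\zeta_6$-eigenspace of a regular element of order $6$. It is defined over $k_0$, and the invariants of degrees $4$ and $10$ vanish on it. By Springer's theorem \cite[Theorem 4.2]{Spr}, the other three basic invariants restrict to basic invariants of a reflection group on $E$. That group is irreducible \cite[Chapter 11]{LT} and has degrees $6,12,18$, so it is $G_{26}$ or $G(6,1,3)$. For both groups we have seen that the sextic invariant has an irreducible zero set. This set is defined over $k_0$, and $\pi$ maps it onto the plane $g_1=g_2=g_3=0$. So a dense open subset of it lies in $Y(12)$, and \eqref{eq:comp} applies.
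\end{proof}

\subsection{The upper bound}

We use the following form of the uniform position theorem \cite[Chapter III, \S1]{ACGH}. For an integral complex projective curve of degree $m$, the monodromy group of a general hyperplane section is $S_m$. If $m\ge2$, a general tangent hyperplane is simply tangent at one point and transverse elsewhere.

\begin{lem}\label{lem:monodromy}
Let $\Gamma$ be a reduced projective curve over a field $L$, all of whose geometric components are defined over $L$. Then the splitting field of the generic hyperplane section of $\Gamma$ is a regular extension of $L$.
\end{lem}

\begin{proof}
Let the components $\Gamma_i$ have degrees $m_i$. The Galois group of the splitting field over the function field of the dual projective space lies in $\prod S_{m_i}$ and contains the geometric monodromy group $G$. The extension of $L$ is regular if the two groups agree, so it suffices to show that $G=\prod S_{m_i}$.

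Suppose $m_i\ge2$. By biduality, the dual hypersurface of $\Gamma_i$ is neither a hyperplane nor the dual of another component. So a general tangent hyperplane of $\Gamma_i$ misses the singular points of $\Gamma$ and is transverse to the other components. A small loop around it acts as a transposition in $S_{m_i}$ and trivially in the other factors. Since $G$ surjects onto $S_{m_i}$, the conjugates of this element generate that factor.
\end{proof}

\begin{prop}\label{prop:upper}
There is a finitely generated regular extension $L'/K$ such that $r_{L'}(f_W)\le|W|/\rho_K(W)$.
\end{prop}

\begin{proof}
Put $\delta=\rho_K(W)$. For each irreducible factor $W_i$, Lemma~\ref{lem:components} provides a geometric component of $Y(\rho_K(W_i))$ defined over $K$. Let $L$ be the function field of the product of these components. Then $L/K$ is regular, and the generic point is a regular vector $v$ over $L$ at which all basic invariants of degree less than $\delta$ vanish.

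Let $m$ be the largest index with $d_m=\delta$. After a linear change over $L$ among the basic invariants of degree $\delta$, we may assume that $g_1,\dots,g_{m-1}$ vanish at $v$. Let $Y'\subset\PP V_L$ be the complete intersection that they define. Since $\pi$ is flat and $v$ is regular, regular vectors are dense in $Y'$. So $Y'$ is generically reduced, hence reduced. By \eqref{eq:comp}, its geometric components are defined over $L$.

For any forms $h_j$ of degrees $d_j-\delta$, the equations
\[
 g_1=\dots=g_{m-1}=0,\qquad g_j=h_jg_m\quad(m<j\le n)
\]
have no solution in $\PP V$ with $g_m=0$. So they define a complete intersection $X$ of length $|W|/\delta$, contained in $U=\{g_m\ne0\}$, and its ideal lies in $J$. By the Apolarity Lemma it suffices to make $X$ reduced, with all points rational over a finitely generated regular extension of $L$. If $m=n$, then $X=Y'$ and we take $L'=L$.

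Suppose $m<n$. For $j>m$, the linear system spanned by $g_j$ and $g_mT_{d_j-\delta}$ embeds $U$ in a projective space, since $d_j-\delta\ge1$. Its general member has the form $g_j-h_jg_m$. By Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jou}, a general hyperplane section preserves reducedness, and preserves geometric irreducibility in dimension at least $2$. Choosing $h_{m+1},\dots,h_{n-1}$ generally over $L$, we cut $Y'\cap U$ down to a reduced curve whose geometric components are defined over $L$. Let $\Gamma$ be its closure in the embedding for $j=n$. If the coefficients of $h_n$ are indeterminates, then $X$ is the generic hyperplane section of $\Gamma$. It is reduced, and by Lemma~\ref{lem:monodromy} we may take $L'$ to be its splitting field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities have been proved. The scalars in a decomposition from Proposition~\ref{prop:upper} generate the coordinate ring of a geometrically integral $K$-variety. Specializing at a $K$-point gives a decomposition over $K$. This proves (1).

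For (2), let $M$ be the least common multiple of the degrees, and let $k'\subset K$ be generated over $k$ by the $M$-th roots of unity in $K$. Then $\rho_{k'}(W)=\rho_K(W)$, and up to $k$-isomorphism only finitely many fields $k'$ occur. For each of them, Proposition~\ref{prop:upper} gives a decomposition with at most $|W|/\rho_{k'}(W)$ terms over the coordinate ring of a geometrically integral affine $k'$-variety. Shrink this variety and spread it out to a smooth affine scheme with geometrically integral fibers over $\mathcal O_{k'}[1/c']$, for some positive integer $c'$, so that the decomposition holds in its coordinate ring. Let $\F_q$ be the residue field of $K$. For $p$ large, the scheme has an $\F_q$-point by the Lang--Weil estimate \cite{LW}, and the point lifts to $K$ by Hensel's lemma. This gives the upper bound over both $K$ and $\F_q$.

It remains to prove the lower bound over $\F_q$. Choose a multiple $c$ of $M\cdot N!$ such that $f_W$ has coefficients in $\mathcal O=\mathcal O_k[1/c]$. For a field $F$ that is an $\mathcal O$-algebra, define $\rho_F(W)$ by the same rule as before, using the roots of unity in $F$. The inequality $R_F(f_W)\ge|W|/\rho_F(W)$ is a first-order statement about $F$, and it holds whenever $F$ has characteristic zero. By the compactness theorem it holds in all sufficiently large characteristics. Finally, $\rho_{\F_q}(W)=\rho_K(W)$ when $p\nmid c$, again by Hensel's lemma.
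\end{proof}

\subsection{Minimal decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take a tensor decomposition with $r=|W|/\delta$ terms, and keep the notation of Proposition~\ref{prop:lower}, whose hypothesis holds. Every inequality \eqref{eq:rec} must be an equality. We first show that $v_{s,1}$ and $v_{s,2}$ are proportional for all $s$. Since the factors may be permuted, this shows that all the terms are symmetric.

For each $\theta\in\bigwedge^2V^*$, the vector $(\theta(v_{s,1}\wedge v_{s,2}))_s$ lies in $Q_2$. If $\delta\ge3$, then $Q_2=0$ and we are done. If $\delta=2$, then $Q_2$ is spanned by one vector $\gamma$, so $v_{s,1}\wedge v_{s,2}=\gamma_s\omega$ for a fixed $\omega\in\bigwedge^2V$. Suppose that $\omega\ne0$. Then $\omega$ determines a plane $E\subset V$, which contains $v_{s,1}$ and $v_{s,2}$ whenever $\gamma_s\ne0$. When $\gamma_s=0$, the index $s$ lies in the set $Z$ for $i=0$, so $v_{s,1}\in B$.

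As $\delta=2$, we have a splitting $W=W_1\times W_2$, $V=V_1\oplus V_2$ with $V_1\ne0$ and $B\subset V_2$. Indeed, either we are in the second case of the proof of Lemma~\ref{lem:hyp}, or $B$ is empty and we take $V_2=0$. Contract the first factor of the decomposition with a nonzero $\xi\in V_1^*$. The terms with $\gamma_s=0$ disappear, so the nonzero form $\xi f_W=(\xi f_{W_1})f_{W_2}$ lies in $\Sym(E)$. Its linear factors then lie in $E$, and so $V_2\subset E$. Now all the $v_{s,1}$ lie in $E$. Hence $f_W\in\Sym(E)$ and $V=E$, contrary to $n\ge3$.

So the decomposition is given by a set $X$ of $|W|/\delta$ points with $I_X\subset J$. Let $X''$ consist of the points of $X$ represented by vectors in $B$, let $X'$ be the rest, and let $I''$ and $I'$ be their ideals. Choose $g\in J_\delta$ vanishing at no point of $X'$. Since $g\in I''$, we have $I''\cap(I'+(g))=I_X+(g)\subset J$. The image of $I''$ in $A$ contains $\fa$, and $I'I''\subset J$. So the image of $I'$ lies in $\Ann_A(\fa)\subset\fa$, which gives $I'\subset I''+J$. Therefore
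\[
 \delta|X'|=\dim\frac{T}{I'+(g)}
 =\dim\frac{T}{I'+I''}+\dim\frac{I''}{I_X+(g)}
 \ge\dim\frac{T}{I''+J}+\dim\frac{I''}{I''\cap J}=|W|.
\]
It follows that $X=X'$ and $I_X+(g)=J$. Thus $J/I_X$ is generated by one element of degree $\delta$, which by Nakayama's lemma may be taken to be a basic invariant $g_m$. For $j\ne m$ there are then forms $h_j$ with $g_j-h_jg_m\in I_X$. These define a complete intersection of length $|W|/\delta$ that contains $X$, and so equals $X$. The converse is the Apolarity Lemma.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Vandermonde determinant}

For $S_n$, $n\ge3$, the degrees are $2,\dots,n$, and $z(n-1)=1$. So $\rho_K=n$ if $\zeta_n\in K$, and $\rho_K=n-1$ otherwise. This gives the values in the introduction. Both $n$ and $n-1$ are regular, so by \eqref{eq:TW} the bound of Theorem~\ref{thm:main} is also attained over every field containing $\zeta_n$ or $\zeta_{n-1}$. For instance, $V_5$ has ranks $24$, $30$, and $60$ over $\Q(\zeta_5)$, $\Q(\zeta_4)$, and $\Q$.

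If $\zeta_n\in K$ and $n\ge4$, all the forms $h_j$ in Theorem~\ref{thm:all} are zero for reasons of degree. The decomposition of Teitler and Woo is then the only minimal one, even among tensor decompositions.

For a Weyl group, let $v$ be half the sum of the positive roots, so that $w_0v=-v$. The terms of lowest degree in the Weyl denominator formula give
\[
 \prod_{\alpha>0}\alpha=\frac{2}{N!}\sum_{w\in W/\langle w_0\rangle}\det(w)\,(wv)^N.
\]
By Theorem~\ref{thm:real}, no expression over $\R$ is shorter. For $S_n$, with $N=\binom n2$, it reads
\[
 V_n=\frac{2}{N!}\sum_{\substack{\sigma\in S_n\\ \sigma(1)<\sigma(n)}}\sgn(\sigma)
 \Bigg(\sum_{j=1}^n\Big(\frac{n+1}{2}-j\Big)x_{\sigma(j)}\Bigg)^{N}.
\]

\subsection{Types B and D}

Let $K$ be $\F_q$, or a $p$-adic field with residue field $\F_q$, where $p$ is large. The form $x_1\cdots x_n\prod_{i<j}(x_i^2-x_j^2)$, $n\ge2$, has rank $2^{n-1}(n-1)!$ if $q\equiv1\pmod{2n}$, and rank $2^{n-1}n(n-2)!$ otherwise. Its real rank is $2^{n-1}n!$. The form $\prod_{i<j}(x_i^2-x_j^2)$, $n\ge4$, has rank $2^{n-2}n!/(n-1)$ if $q\equiv1\pmod{2n-2}$, and rank $2^{n-2}n!/(n-2)$ otherwise. Its real rank is $2^{n-2}n!$.

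\subsection{Exceptional groups}

Table~\ref{tab:ranks} lists the ranks for the exceptional real groups of rank at least $3$, over the same fields $K$. In each row the first applicable entry is to be used. For $H_3$ and $H_4$ the field must contain $\sqrt5$.

\begin{table}[htbp]
\centering
$\begin{array}{lrlrlrr}
\toprule
W & \text{rank} & \text{if} & \text{rank} & \text{if} & \text{otherwise} & \text{over }\R\\
\midrule
H_3 & 12 & 10\mid q-1 & & & 20 & 60\\
F_4 & 96 & 12\mid q-1 & 144 & 4\mid q-1 & 192 & 576\\
H_4 & 480 & 30\mid q-1 & 720 & 10\mid q-1 & 1200 & 7200\\
E_6 & 4320 & 12\mid q-1 & 5760 & 3\mid q-1 & 6480 & 25920\\
E_7 & 161280 & 18\mid q-1 & & & 207360 & 1451520\\
E_8 & 23224320 & 30\mid q-1 & 29030400 & 6\mid q-1 & 34836480 & 348364800\\
\bottomrule
\end{array}$
\medskip
\caption{Waring and tensor ranks of $f_W$ for exceptional real groups.}
\label{tab:ranks}
\end{table}

\subsection{Small primes and border rank}\label{sec:limits}

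The group $S_4=W(D_3)$ preserves $x^2+y^2+z^2$, which is anisotropic over $\Q_2$. By Theorem~\ref{thm:real}, $V_4$ has rank $12$ over $\Q_2$, whereas $|W|/\rho_{\Q_2}=8$. So equality in Theorem~\ref{thm:main} can fail for small $p$.

Finally, $f_{H_3}$ has real rank $60$ but is a limit of forms of real rank at most $58$. Its unique minimal complex decomposition has $12$ points. They lie on the invariant conic, which has no real points, so $f_{H_3}=\sum_{j=1}^6(\ell_j^{15}+\bar\ell_j^{15})$. Configurations of six conjugate pairs and two real points are Zariski dense in $(\PP^2)^{14}$. Hence, after an arbitrarily small change of the $\ell_j$, the twelve points and two suitable real points lie on a unique quartic, and this quartic is smooth. It is real by uniqueness, and it has a real point, so its real points are Zariski dense in it. Their fifteenth powers therefore span a space of dimension $\binom{17}{2}-\binom{13}{2}=58$ that contains the perturbed form. We do not know the real border rank of $f_W$ in general.

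\end{document}
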